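# Complete asymptotics and a speed trichotomy for the diffusive competition model with a free boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study successful invasions in the radially symmetric competition model of Du and Lin. When the native species is present at infinity, we expand the front velocity and both densities to every order in the curvature of the front, in every dimension. We also show that any two invasions agree, after a time shift, up to an exponentially small error. When the native species is inferior and initially compactly supported, we show that the spreading speed still exists and takes one of three values. All three can occur for the same parameters.

## 1. Introduction

After rescaling, the model of Du and Lin [7] reads

$$
\begin{cases}
u_t-\Delta u=u(1-u-av), & 0\le r<h(t),\\
v_t-d\Delta v=\rho v(1-v-bu), & 0\le r<\infty,\\
u=0 \text{ for } r\ge h(t),\qquad h'(t)=-\mu u_r(t,h(t)).
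\end{cases}\tag{1.1}
$$

Here $r=|x|$, $x\in\mathbb R^N$, $N\ge1$, and $a,b,d,\rho,\mu>0$. As in [7], the initial data are radial, bounded and $C^2$ on their domains, with $u_0>0$ on $[0,h_0)$, $u_0(h_0)=0$, and $0\le v_0\not\equiv0$. A solution *spreads* if $h(t)\to\infty$.

The invader $u$ is *superior* if $a<1<b$. Competition is *weak* if $a,b<1$. The equilibrium that attracts all positive solutions of the kinetic ODE is $(u^*,v^*)=(1,0)$ in the first case and $(u^*,v^*)=\frac{(1-a,\,1-b)}{1-ab}$ in the second. The *scalar problem* is (1.1) with $v\equiv0$.

### 1.1 Known results

We use the following facts. Let $R^*$ be the radius of the ball whose principal Dirichlet eigenvalue is $1$.

**(K1)** (Du–Lin [7, §§2, 4].) There is a unique global solution, $u,v,h'$ are bounded, and $h'>0$. Comparison and continuous dependence hold. If $a<1<b$, then either $h$ is bounded and $u\to0$, or the solution spreads and $(u,v)\to(1,0)$ locally uniformly. It spreads whenever $h_0\ge R^*/\sqrt{1-a}$.

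**(K2)** (Du–Wang–Zhou [9, Theorem 1.3] for $a<1<b$; Wang–Nie–Du [14, Theorem 1.5] for $a,b<1$.) There is a unique *semi-wave* $(c,U,V)$ with $c>0$:

$$
\begin{gathered}
U''+cU'+U(1-U-aV)=0,\quad U'<0\quad(\xi\le0),\qquad U=0\quad(\xi\ge0),\\
dV''+cV'+\rho V(1-V-bU)=0,\quad V'>0\quad(\xi\in\mathbb R),\\
(U,V)(-\infty)=(u^*,v^*),\qquad V(+\infty)=1,\qquad -\mu U'(0^-)=c .
\end{gathered}
$$

**(K3)** (Scalar problem; [2, 5, 6].) For $0\le\sigma<2$, the problem $Q''+\sigma Q'+Q(1-Q)=0$ on $\xi<0$, $Q(0)=0$, has a unique positive solution $Q_\sigma$. It satisfies $Q_\sigma'<0$ and $Q_\sigma(-\infty)=1$, and $|Q_\sigma'(0)|$ decreases strictly in $\sigma$. There is a unique $c_u\in(0,2)$ with $\mu|Q_{c_u}'(0)|=c_u$. Scalar solutions spread if $h_0\ge R^*$. When they spread, $u\to1$ locally uniformly and $h(t)/t\to c_u$.

Du and Lin gave only upper and lower bounds for the speed. The best later results known to us are these.

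- If $\liminf_{r\to\infty}v_0>0$, then $h(t)=ct+o(t)$. This is proved in [9] for a superior invader and in [14] for weak competition with $N=1$. It is noted in [9] that the conclusion can fail without the hypothesis on $v_0$.
- For a superior invader in one dimension, Wang, Qin and Wu [15] sharpened this to convergence of $h(t)-ct$ and convergence to the semi-wave.
- For the scalar problem in $\mathbb R^N$, Du, Matsuzawa and Zhou [8] proved $h(t)=c_ut-\gamma\log t+h_*+o(1)$ and convergence to the semi-wave.

### 1.2 New results

Write $w=(u,1-v)$ and $\Phi=(U,1-V)$.

**Theorem 1.** *Let $a<1$ and $b\ne1$. There are numbers $c_0=c,c_1,c_2,\dots$ and bounded profiles $\Phi^0=\Phi,\Phi^1,\Phi^2,\dots$, independent of the initial data, such that every spreading solution with $\liminf_{r\to\infty}v_0>0$ has the following properties as $t\to\infty$.*

*(a) For every $m\ge0$,*
$$
\Big|h'(t)-\sum_{j=0}^m\frac{c_j}{h(t)^j}\Big|+\sup_{r\ge0}\Big|w(t,r)-\sum_{j=0}^m\frac{\Phi^j(r-h(t))}{h(t)^j}\Big|=O(t^{-m-1}).
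$$

*(b) We have $c_1=-(N-1)\kappa$, where $\kappa\in(0,\max\{1,d\})$ is given by (3.3) and does not depend on $N$. With $\gamma=(N-1)\kappa/c$ and some $h_*\in\mathbb R$,*
$$
h(t)=ct-\gamma\log t+h_*+\frac{\gamma^2}{c}\,\frac{\log t}{t}+O(1/t).
$$

*(c) If $(\tilde w,\tilde h)$ is another such solution, there are $\tau\in\mathbb R$ and $\nu>0$ with*
$$
|h(t)-\tilde h(t+\tau)|+\sup_{r\ge0}|w(t,r)-\tilde w(t+\tau,r)|=O(e^{-\nu t}).
$$
*If $N=1$, this also holds with $(\tilde w,\tilde h)=(\Phi(r-ct),ct)$.*

*The same statements hold for spreading solutions of the scalar problem, with $(u,c_u,Q_{c_u})$ in place of $(w,c,\Phi)$.*

The second theorem drops the hypothesis on $v_0$. Let $c_v=2\sqrt{d\rho}$ be the speed of the native species alone.

**Theorem 2.** *Let $a<1<b$. Then $c<c_u$, and the following hold for spreading solutions.*

*(a) Suppose $\liminf h(t)/t<c_v$. This is automatic if $c_u<c_v$, in particular if $d\rho\ge1$. Then $c<c_v$, and the conclusions of Theorem 1 hold with the suprema taken over $r\le\sigma t$, for any $\sigma\in(c,c_v)$.*

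*(b) Suppose $v_0$ has compact support and $\limsup h(t)/t>c_v$. Then $c_v<c_u$, $\sup_r v(t,r)\to0$ exponentially, and $(u,h)$ satisfies the scalar conclusions of Theorem 1.*

*Consequently, for compactly supported $v_0$, the limit $\lim h(t)/t$ exists and belongs to $\{c,c_v,c_u\}$.*

*(c) There are parameters with $c<c_v<c_u$. For any such parameters, each of the three speeds occurs for some data with compactly supported $v_0$.*

For the system with $N\ge2$, Theorem 1 replaces an $o(t)$ error by a complete expansion. To our knowledge, the terms beyond the constant and the exponential estimate (c) are new for $N\geq 2$ even in the scalar problem. We do not treat non-radial data or the degenerate case $b=1$. When the speed equals $c_v$, we determine only the speed.

The barriers in §4 are of Fife–McLeod type [11], and the iteration adapts Chen's squeezing method [3] to a free boundary. Expansion in the curvature is classical for diffuse interfaces [4]. Roquejoffre and Roussier-Michon [13] asked for higher-order expansions in the related bistable equation. The compactly supported subsolutions in §6 follow Aronson and Weinberger [1]. Threshold behaviour related to Theorem 2(c) was found by Du and Wu [10] when each species has its own free boundary.

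## 2. Preliminaries

All proofs in §§2–5 apply to the scalar problem after deleting the second component. Vector inequalities are componentwise.

In the variable $w$, the system is $w_t=D\Delta w+F(w)$, where $D=\operatorname{diag}(d_1,d_2)=\operatorname{diag}(1,d)$ and
$$
F_1(w)=w_1(1-a-w_1+aw_2),\qquad F_2(w)=\rho(1-w_2)(bw_1-w_2).
$$
Put $E=(u^*,1-v^*)$, $I_1=(-\infty,0]$, $I_2=\mathbb R$ and $Y=-\Phi'$. Then $Y_i>0$ on $I_i$. First components are always extended by zero beyond their front. Their equations and derivatives are considered only up to the front, with one-sided values there.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi=1$ on $(-\infty,-3]$ and $\chi=0$ on $[-2,\infty)$. Set $P=(\chi,1)$.

The row sums of the Jacobian $F'(E)$ are $-(1-a)$ and $-\rho(b-1)$ if $b>1$. They are $-(1-a)u^*$ and $-\rho(1-b)v^*$ if $b<1$. Also $\partial_2F_2(0)=-\rho$. Hence there are $\beta,\theta_0>0$ and $M_0>3$ such that
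$$
(F'(y)P(\xi))_i\le-4\beta\qquad\text{if }\ \xi\in I_i,\quad |\xi|\ge M_0,\quad |y-\Phi(\xi)|\le\theta_0. \tag{2.1}
$$

For solutions of (1.1), apply $L^p$ estimates near the front in the coordinate $r-h(t)$, then the Stefan condition, then Schauder estimates [12]. Together with interior estimates, this shows:

**(Reg)** For $t\ge1$, $h'$ is uniformly $C^{1/4}$, and $u$ and $v$ are uniformly $C^{1+1/4,\,2+1/2}$ on $\{r\le h(t)\}$ and on the whole space, respectively.

A *pair* $(w,h)$ consists of a positive $C^1$ function $h$ and a bounded continuous radial function $w$. We require that $w_1=0$ for $r\ge h$, that $w_1$ is $C^{1,2}$ on $\{|x|\le h\}$, and that $w_2$ is $C^{1,2}$ everywhere. Its defects are
$$
\mathcal N_0(w)=h'+\mu\,\partial_rw_1(t,h),\qquad \mathcal N_i(w)=\partial_tw_i-d_i\Delta w_i-F_i(w)\quad(i=1,2).
$$

**Lemma 2.1.** *Let $(w,h)$ and $(W,g)$ be pairs on $[T,T']$ with $w_1\ge0$, $w_2\le1$ and $\mathcal N_0(w)=0$. Fix a sign and put $z=\pm(W-w)$. Assume that at each time*
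$$
\pm\mathcal N_0(W)>0,\qquad \pm\mathcal N_i(W)\ge\sup_r|\mathcal N_i(w)|\quad(i=1,2).
$$
*If $z\ge0$ and $\pm(g-h)>0$ at time $T$, then both inequalities hold on $[T,T']$. Moreover,*
$$
\partial_tz_1-\Delta z_1+Cz_1\ge0\quad\text{weakly in }\{r<g\}, \tag{2.2}
$$
$$
\partial_tz_2-d\Delta z_2+Cz_2\ge\rho b\max\{0,1-W_2\}\,z_1, \tag{2.3}
$$
*where $C$ depends only on the parameters and on bounds for $w$ and $W$.*

*Proof.* As long as $\pm(g-h)>0$, we have $z_1\ge0$ for $r\ge g$. With bounded coefficients $\alpha_i$, we also have
$$
\partial_tz_1-\Delta z_1\ge\alpha_1z_1+aw_1z_2\quad(r<g),\qquad
\partial_tz_2-d\Delta z_2\ge\alpha_2z_2+\rho b(1-w_2)z_1 .
$$
For the upper sign, the first inequality holds weakly across $r=h$, because $w_1$ has a convex corner there. The system is cooperative, so the maximum principle for bounded functions gives $z\ge0$.

At a first time with $g=h$ we would have $\pm(g-h)'\le0$ and $\partial_rz_1\le0$ at the front. Then $\pm\mathcal N_0(W)=\pm(g-h)'+\mu\partial_rz_1\le0$, a contradiction.

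This proves the ordering and (2.2). After changing $\alpha_2$, the second inequality also holds with $1-W_2$ in place of $1-w_2$. The two versions together give (2.3). ∎

The same proof applies to the first equation alone, and in subregions whose lateral boundary values are ordered.

## 3. Approximate solutions of every order

Let $\mathcal LZ=DZ''+cZ'+F'(\Phi)Z$, with the $i$-th component considered on $I_i$. This operator is cooperative, and $\mathcal LY=0$ almost everywhere, with $Y_2\in W^{2,\infty}(\mathbb R)$.

Let $X_\lambda$ be the Banach space of $G\in C(I_1)\times C(I_2)$ for which $G\cosh(\lambda\xi)$ is bounded. Let
$$
X_\lambda^2=\{Z:\ Z,Z',Z''\in X_\lambda,\ Z_1(0)=0\}.
$$

**Lemma 3.1.** *For all small $\lambda>0$, we have $Y\in X_\lambda$, and $-\mathcal L:X^2_\lambda\to X_\lambda$ is an isomorphism whose inverse preserves nonnegativity.*

*Proof.* **Exterior principle.** Suppose that $-\mathcal LZ\ge0$ for $|\xi|>M_0$, that $Z(\pm M_0)\ge0$, and that $Z\to0$ at infinity. Then $Z\ge0$ for $|\xi|\ge M_0$. Otherwise, let $-m<0$ be the minimum over both components in that set, attained by $Z_i$ at $\xi$. By cooperativity and (2.1),
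$$
(\mathcal LZ)_i(\xi)\ge-m(F'(\Phi)P)_i(\xi)>0,
$$
a contradiction.

Put $\mathbf 1=(1_{I_1},1)$ and $\Omega=\mathbf 1/\cosh(\lambda\xi)$. For small $\lambda$, (2.1) gives $\mathcal L\Omega\le-\beta\Omega$ for $|\xi|\ge M_0$. Since $Y\to0$ at infinity, the exterior principle gives $Y\le C\Omega$. Thus $Y\in X_\lambda$, and $\Phi$ approaches its limits exponentially.

**Positivity.** Let $Z\in X^2_\lambda$ satisfy $-\mathcal LZ\ge0$. Let $\theta\ge0$ be minimal such that $\tilde Z=Z+\theta Y\ge0$ on $[-M_0,M_0]$. By the exterior principle, $\tilde Z\ge0$ everywhere.

Suppose $\theta>0$. Then $\tilde Z_1(0)>0$, so $\tilde Z_1>0$ on $I_1$ by the strong maximum principle. Since $\partial_1F_2(\Phi)=\rho bV>0$, the same principle gives $\tilde Z_2>0$ on $\mathbb R$. This contradicts minimality. Hence $Z\ge0$, and in particular $\mathcal L$ is injective.

**Surjectivity.** Choose $p\in C_c(\mathbb R)$ with $(\mathcal L-p)\mathbf 1\le-4\beta\mathbf 1$. Then $\mathcal L-p$ is injective by the maximum principle. For small $\lambda$ we have $(\mathcal L-p)\Omega\le-\beta\Omega$. Thus $\pm\beta^{-1}\|G\|_{X_\lambda}\Omega$ are super- and subsolutions of the cooperative problem $-(\mathcal L-p)Z=G$, $Z_1(0)=0$. A solution exists between them, and it lies in $X^2_\lambda$ by local ODE estimates.

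So $\mathcal L-p$ is an isomorphism. Multiplication by $p$ is compact from $X_\lambda^2$ to $X_\lambda$, and the Fredholm alternative finishes the proof. ∎

Define the positive linear functional $J(G)=-Z_1'(0)$, where $-\mathcal LZ=G$. By Hopf's lemma, $J(Y)>0$ and $J(DY)>0$.

We seek a solution of the form $\Psi(1/g,\,r-g)$ with $g'=\mathcal C(1/g)$, where
$$
\Psi(\epsilon,\xi)=\sum_{j=0}^m\epsilon^j\Phi^j(\xi),\qquad \mathcal C(\epsilon)=\sum_{j=0}^mc_j\epsilon^j .
$$
The differential equations become
$$
D\Psi_{\xi\xi}+\mathcal C(\epsilon)(\Psi_\xi+\epsilon^2\Psi_\epsilon)+\frac{(N-1)\epsilon}{1+\epsilon\xi}D\Psi_\xi+F(\Psi)=0. \tag{3.1}
$$
Order zero is (K2). At order $j\ge1$, equation (3.1) and the boundary conditions read
$$
-\mathcal L\Phi^j=G^j-c_jY,\qquad \Phi^j_1(0)=0,\qquad c_j=-\mu(\Phi_1^j)'(0). \tag{3.2}
$$
Here $G^1=-(N-1)DY$, and $G^j$ depends only on lower orders. Each term of $G^j$ is a polynomially bounded factor times some $(\Phi^i)'$ with $0\le i<j$, or some $\Phi^i$ with $1\le i<j$. Inductively, $G^j$ decays exponentially. By Lemma 3.1, (3.2) has a unique exponentially decaying solution, with
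$$
c_j=\frac{\mu J(G^j)}{1+\mu J(Y)} .
$$
In particular $c_1=-(N-1)\kappa$, where
$$
\kappa=\frac{\mu J(DY)}{1+\mu J(Y)}\in(0,\max\{1,d\}). \tag{3.3}
$$

Let $g_m$ solve $g_m'=\mathcal C(1/g_m)$ with $g_m(0)$ large, so that $g_m\sim ct$. Take a smooth $\vartheta$ equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Define
$$
W^m(t,r)=E+\vartheta(r/g_m)\big[\Psi(1/g_m,\,r-g_m)-E\big].
$$
For $r\ge g_m/4$ we have $1+\epsilon\xi\ge\frac14$. There the left side of (3.1) is $O(\epsilon^{m+1}(1+|\xi|)^me^{-\lambda|\xi|})$ for some $\lambda>0$. The cutoff adds exponentially small errors. Hence
$$
\mathcal N_0(W^m)=0,\qquad \sup_r|\mathcal N_i(W^m)|=O(t^{-m-1})\quad(i=1,2). \tag{3.4}
$$
If $N=1$, the defects of $W^0$ are already exponentially small.

## 4. A rigidity result

In this section the defect bound is either $\mathcal E(t)=C_*t^{-k}$ with $k\ge2$, or $\mathcal E(t)=C_*e^{-\nu_0t}$ with $\nu_0>0$.

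We consider two pairs defined for large $t$. Both satisfy $\mathcal N_0=0$ and $|\mathcal N_i|\le\mathcal E(t)$ for $i=1,2$. The first is a *reference front* $(W,g)$. This means that, with $\xi=r-g(t)$ and uniformly in $r$,
$$
g'\to c,\qquad W-\Phi(\xi)\to0,\qquad W_r+Y(\xi)\to0,\qquad W_t-cY(\xi)\to0. \tag{R}
$$
In particular, $W_1\ge0$ for large $t$. Each $(W^m,g_m)$ satisfies (R).

The second is an *almost-solution* $(w,h)$. This means that $w_1\ge0$, $w_2\le1$, $h\to\infty$, $w\to E$ locally uniformly, and
$$
\limsup_{t\to\infty}\sup_rw_i\le E_i,\qquad \liminf_{t\to\infty}\inf_rw_2\ge0,\qquad \limsup_{t\to\infty}\limsup_{r\to\infty}w_2\le0. \tag{S}
$$

**Proposition 4.1.** *There is $\tau\in\mathbb R$ such that*
$$
|h(t)-g(t+\tau)|+\sup_r|w(t,r)-W(t+\tau,r)|
$$
*is $O(t^{1-k})$ in the polynomial case, and $O(e^{-\nu t})$ for some $\nu>0$ in the exponential case.*

### 4.1 Barriers

Put $W^\pm[s,q](r)=W(s,r)\pm qP(r-g(s))$.

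**Lemma 4.2.** *There are $K,\bar q,S>0$, with $K\bar q\le\frac12$ and $\bar q\le V(-2)/4$, such that the following holds. Suppose $s(t)$ and $q(t)$ satisfy*
$$
s\ge S,\quad s'=1\pm Kq,\quad 0<q\le\bar q,\quad -\beta q\le q'\le0,\quad \mathcal E(s)\le\beta q.
$$
*Then the pair $(W^\pm[s,q],g(s))$ satisfies $\pm\mathcal N_0>0$ and $\pm\mathcal N_i\ge\beta q$ for $i=1,2$.*

*Proof.* Take $S$ so large that $c/2\le g'\le2c$ and $g>4$ on $[S,\infty)$. Since $\chi=0$ near $0$, we have $\pm\mathcal N_0=Kqg'(s)>0$. For $\mathcal N=(\mathcal N_1,\mathcal N_2)$,
$$
\begin{aligned}
\pm\mathcal N(W^\pm)={}&KqW_t\pm\mathcal N(W)+q'P-q\Big(g's'P'+DP''+\tfrac{N-1}{r}DP'\Big)\\
&-q\int_0^1F'(W\pm\theta qP)P\,d\theta .
\end{aligned}
$$
For $|\xi|\le M_0$ and $s$ large, (R) gives $\partial_tW_i\ge m_0>0$. The $i$-th component is then at least $(Km_0-C)q$, with $C$ independent of $K$ provided $Kq\le\frac12$ and $q\le1$. Fix $K$ with $Km_0-C\ge\beta$, and then fix $\bar q$ small.

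For $|\xi|\ge M_0$, $P$ is locally constant. If $S$ is large, then $K\partial_tW_i\ge-\beta$ and (2.1) applies. The $i$-th component is then at least $(-\beta-\beta-\beta+4\beta)q=\beta q$. ∎

Enlarge $S$ so that both pairs are defined for $t\ge S$. Call $(s_-,s_+,q)$, with $s_\pm\ge S$, a *trap at time $T\ge S$* if
$$
W^-[s_-,q]\le w(T,\cdot)\le W^+[s_+,q],\qquad g(s_-)<h(T)<g(s_+).
$$
Its *width* is $\delta=s_+-s_->0$. Increasing $q$ preserves a trap. A trap is *admissible* if
$$
\beta^{-1}e^\beta\,\mathcal E(\min\{s_-,T\})\le q\le\bar q.
$$
By Lemmas 2.1 and 4.2, an admissible trap gives a trap at each time $T+t$, $0\le t\le1$, with parameters
$$
q(t)=qe^{-\beta t},\qquad s_\pm(t)=s_\pm+t\pm\tfrac K\beta(1-e^{-\beta t})q. \tag{4.1}
$$
Write $(\hat s_-,\hat s_+,\hat q)$ for the values at $t=1$.

### 4.2 A gain proportional to the width

Set $\eta=\beta/(8K)$.

**Lemma 4.3.** *For every $B>0$ there are $S_B,\epsilon_B>0$ with the following property. Take an admissible trap at time $T$ with $s_-\ge S_B$ and $\delta\le B$, and let $0<\epsilon\le\epsilon_B$. Then one of*
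$$
(\hat s_-+\epsilon\delta,\ \hat s_+,\ \hat q+\eta\epsilon\delta),\qquad(\hat s_-,\ \hat s_+-\epsilon\delta,\ \hat q+\eta\epsilon\delta)
$$
*is a trap at time $T+1$.*

*Proof.* Fix $M\ge4$ with $cY_i\le\eta/2$ for $|\xi|\ge M-1$. We take $S_B$ large enough for each use of (R) below. The positive constants $C,\theta,\theta_j$ may depend on $B$, but not on $T$ or on the trap.

Measure time from $T$. Let $(W^\pm,g^\pm)$ be the barriers given by (4.1), and put $z^\pm=\pm(W^\pm-w)\ge0$.

**Step 1: a gap behind the front.** On $\mathcal Q=[\frac18,\frac14]\times[g(s_-)-2,\,g(s_-)-1]$, (R) gives
$$
z_1^++z_1^-\ge W_1(s_+(t),r)-W_1(s_-(t),r)\ge\theta\delta .
$$
So for one of the two signs, $\iint_{\mathcal Q}z_1^\pm\,dr\,dt\ge\theta\delta/16$. Fix that sign, and write $z=z^\pm$ and $y=g^\pm(t)-r$.

In the variables $(t,y)$, (2.2) is a one-dimensional parabolic inequality with uniformly bounded coefficients on any fixed strip $0<y<C$. The set $\mathcal Q$ lies in a region $1\le y\le C$. The weak Harnack inequality [12] bounds $z_1$ below by a fixed multiple of $\delta$ for $\frac38\le t\le1$, $\frac12\le y\le M$. The barrier in Hopf's lemma then gives
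$$
z_1\ge\theta_1\delta y\qquad(\tfrac12\le t\le1,\ \ 0\le y\le M). \tag{4.2}
$$

For $1\le y\le2$ we have $1-W_2^\pm\ge V(-2)/2>0$. The source in (2.3) is therefore at least a fixed multiple of $\delta$ on this shell for $\frac12\le t\le1$, and it is nonnegative elsewhere. Duhamel's formula gives
$$
z_2\ge\theta_2\delta\qquad(t=1,\ \ |y|\le M). \tag{4.3}
$$

**Step 2: a gap between the fronts.** For $\frac12\le t\le1$, put
$$
\zeta=\alpha\delta(t-\tfrac12),\qquad \tilde g=g^\pm\mp\zeta,\qquad \tilde y=\tilde g-r.
$$
On the layer $0\le\tilde y\le1$, define
$$
\tilde u(t,r)=W_1^\pm(t,r\pm\zeta)\mp\alpha\delta(e^{A\tilde y}-1).
$$
We choose $A$ large first, and then $\alpha>0$ small with $\alpha Be^A\le1$.

The translation by $\zeta$ produces errors $O(\alpha\delta)$ in the equation, because $\partial_rW^\pm$ is bounded. Hence, with $C$ independent of $A$ and $\alpha$,
$$
\pm\big[\tilde u_t-\Delta\tilde u-F_1(\tilde u,W_2^\pm)\big]\ge\beta q(t)+\alpha\delta e^{A\tilde y}(A^2-CA-C),
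$$
$$
\pm\big[\tilde g'+\mu\tilde u_r(t,\tilde g)\big]=\pm\mathcal N_0(W^\pm)+\alpha\delta(\mu A-1).
$$
Fix $A$ with $A^2\ge CA+C$ and $\mu A\ge1$. On the other hand, for $r<h$,
$$
\pm\big[\partial_tw_1-\Delta w_1-F_1(w_1,W_2^\pm)\big]=\pm\mathcal N_1(w)-aw_1z_2\le\beta q(t).
$$
For small $\alpha$, (4.2) gives $\pm(\tilde u-w_1)\ge0$ at $t=\frac12$ and on $\tilde y=1$. The fronts are strictly ordered at $t=\frac12$.

The scalar form of the argument in Lemma 2.1 now applies in the layer. At $t=1$, where $\zeta=\alpha\delta/2$, it gives
$$
\pm(g^\pm-h)>\zeta,\qquad \pm\big[W_1^\pm(1,r\pm\zeta)-w_1(1,r)\big]\ge0\quad(0\le\tilde y\le1). \tag{4.4}
$$
By (R), $\partial_rW_1^\pm\le-\theta$ for $0\le y\le2$. Combining this with (4.4) near the front and with (4.2) further back, we get
$$
z_1(1,r)\ge\theta_3\delta\qquad\text{for }\ g^\pm-M\le r\le g^\pm\mp\zeta/2. \tag{4.5}
$$

**Step 3: moving the barrier.** Replace $\hat s_\pm$ by $\hat s_\pm\mp\epsilon\delta$. The front moves by at most $2c\epsilon\delta$, which is less than $\zeta/2$ for small $\epsilon$. By (4.4), the fronts remain strictly ordered. We check the ordering of the densities in three regions.

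- For $|y|\ge M$, the barrier changes by at most $\eta\epsilon\delta$, by (R) and the choice of $M$. The increase of $\hat q$ absorbs this.
- For $|y|\le M$, it changes by at most $C\epsilon\delta$. For small $\epsilon$, (4.3) and (4.5) absorb this, except for the first component in $r>g^\pm\mp\zeta/2$.
- In that remaining region, the first component of the new barrier is $0\le w_1$ for the lower sign. For the upper sign, $w_1=0$ and that component is nonnegative. ∎

### 4.3 Proof of Proposition 4.1

**An initial trap.** For $S_0\ge S$, put $p_n=\beta^{-1}e^\beta\mathcal E(S_0+n/2)$. Note that $\sup(\Phi_i-\bar qP_i)<E_i$. We can therefore fix $S_0$ so large that

- $p_0\le(1-e^{-\beta})\bar q/2$;
- $\sup_rW_i^-[S_0,\bar q]<E_i$ for $i=1,2$;
- $W^-[S_0,\bar q]\le(0,-\bar q/2)$ outside a bounded interval.

By (S) and the local convergence of $w$, for large $T_0\ge S_0$ we have $w(T_0,\cdot)\ge W^-[S_0,\bar q]$ and $h(T_0)>g(S_0)$. We may also assume that $w_i(T_0,\cdot)\le E_i+\bar q/2$, and that $w(T_0,\cdot)\le(0,\bar q/2)$ outside a bounded interval. By (R), $w(T_0,\cdot)\le W^+[s_+,\bar q]$ and $h(T_0)<g(s_+)$ for large $s_+$. Thus $(S_0,s_+,\bar q)$ is an admissible trap.

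**Iteration.** Given an admissible trap $(s_n^-,s_n^+,q_n)$ of width $\delta_n$ at time $T_0+n$, advance it by one time unit. Use either (4.1) alone, in which case set $\epsilon_n=0$, or Lemma 4.3 with $\epsilon=\epsilon_n$. Then add $p_{n+1}$ to $q$. This gives
$$
\delta_{n+1}=\delta_n+\tfrac{2K}\beta(1-e^{-\beta})q_n-\epsilon_n\delta_n,\qquad q_{n+1}=e^{-\beta}q_n+\eta\epsilon_n\delta_n+p_{n+1}.
$$
We have $s_n^-\ge S_0+n/2$. The new trap is therefore admissible provided
$$
\eta\epsilon_n\delta_n\le(1-e^{-\beta})\bar q/2. \tag{4.6}
$$
The quantity $\Lambda_n=\delta_n+\frac{4K}\beta q_n$ satisfies
$$
\Lambda_{n+1}=\Lambda_n-\tfrac{2K}\beta(1-e^{-\beta})q_n-\tfrac12\epsilon_n\delta_n+\tfrac{4K}\beta p_{n+1}.
$$
Whatever the choice of the $\epsilon_n$, it follows that $\delta_n\le B:=\Lambda_0+\frac{4K}\beta\sum_jp_j<\infty$.

Take $\epsilon_n=0$ until $s_n^-\ge S_B$. From then on, take a fixed $\epsilon_n=\epsilon\in(0,\epsilon_B]$, small enough that (4.6) holds for all widths at most $B$. Then for some $\theta\in(0,1)$ and all large $n$,
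$$
\Lambda_{n+1}\le(1-\theta)\Lambda_n+Cp_{n+1}.
$$
Hence $\Lambda_n=O(n^{-k})$ or $O(e^{-\nu n})$, respectively.

Since $|s_{n+1}^\pm-s_n^\pm-1|\le C\Lambda_n$, both sequences $s_n^\pm-(T_0+n)$ converge to one limit $\tau$. The error is $O(n^{1-k})$ or $O(e^{-\nu n})$. The traps (4.1) cover the intermediate times, and $W$ and $g$ are uniformly Lipschitz in time. The proposition follows. ∎

## 5. Proof of Theorem 1

We first check that the solution is an almost-solution. Comparison with the logistic ODE gives $\limsup_{t\to\infty}\sup_rv\le1$.

Beyond the front, $v$ solves the Fisher–KPP equation. Translating to spatial infinity and comparing gives $\liminf_{r\to\infty}v(t,r)\ge\ell(t)$, where $\ell'=\rho\ell(1-\ell)$ and $\ell(0)=\liminf_{r\to\infty} v_0$. This proves the last condition in (S). With the strong maximum principle, it also gives $\inf_rv(1,r)>0$.

Thus, for $t\ge1$, $w$ lies below a solution of $y'=F(y)$ that tends to $E$. This completes the proof of (S).

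Comparison with logistic Dirichlet problems on large balls gives $\liminf_{t\to\infty}u\ge1-a$ locally uniformly. So any limit of time translates of $w$ is an entire solution lying above $(1-a,0)$. Comparing it with the solution of $y'=F(y)$ started from that point arbitrarily far in the past shows that it lies above $E$. Hence $w\to E$ locally uniformly.

The rest of the proof uses only that $(w,h)$ is an almost-solution with exponentially small defects and that $h'$ is uniformly $C^{1/4}$.

**(a)** For any $n\ge1$, (3.4) and Proposition 4.1 give $\tau_n$ such that
$$
f(t):=h(t)-g_n(t+\tau_n)=O(t^{-n}),\qquad \sup_r|w(t,r)-W^n(t+\tau_n,r)|=O(t^{-n}).
$$
Since $f'$ is uniformly $C^{1/4}$, interpolation gives $f'=O(t^{-n/5})$. Take $n=5(m+1)$. The profiles $\Phi^j$ are bounded and Lipschitz, and the cutoff in $W^n$ has an exponentially small effect. We may therefore replace $g_n(t+\tau_n)$ by $h(t)$ in the formulas for $g_n'$ and $W^n$, and discard the terms of order greater than $m$. This proves (a).

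**(b)** By (a), $h'=c(1-\gamma/h)+O(t^{-2})$. Hence $(h+\gamma\log h)'=c+O(t^{-2})$, and
$$
h+\gamma\log h=ct+\text{const}+O(1/t).
$$
It follows that $\log h=\log(ct)-\frac{\gamma\log t}{ct}+O(1/t)$. Substituting this back gives (b).

**(c)** By (a) with $m=0$, (Reg) and interpolation, the solution $(\tilde w,\tilde h)$ satisfies (R). It is therefore a reference front with zero defect, and the exponential case of Proposition 4.1 applies. For $N=1$, it also applies to $(W^0,g_0)$. ∎

## 6. Proof of Theorem 2

From now on $a<1<b$, so $E=(1,1)$, and the solution spreads. The logistic ODE gives $u,v\le1+o(1)$ uniformly in $r$.

### 6.1 Auxiliary facts

**Lemma 6.1.** *We have $c<c_u$ and $c\le\liminf h(t)/t\le\limsup h(t)/t\le c_u$.*

*Proof.* Regard $p=-U'$ and $\bar p=-Q_{c_u}'$ as functions of the density $s\in[0,1)$. Then $(p-\bar p)(0)=(c-c_u)/\mu$ and
$$
(p-\bar p)'=c-c_u+\frac{asV}{p}+\frac{s(1-s)}{p\bar p}(p-\bar p).
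$$
If $c\ge c_u$, then $p-\bar p$ is positive and increasing on $(0,1)$. This is impossible, because $p$ and $\bar p$ tend to $0$ as $s\to1$.

The upper speed bound follows by comparison with the scalar problem. For the lower bound, restart at a time when $h\ge R^*/\sqrt{1-a}$, replacing $v$ by a larger constant. The new solution spreads by (K1), has speed $c$ by Theorem 1, and its front lies behind $h$. ∎

We use the following **decay estimate**. Suppose $0\le z\le C$ and $z_t-d\Delta z\le-\nu z$, with $\nu>0$, on $[t_0-L,t_0]\times(x_0+[-L,L]^N)$. Then $z(t_0,x_0)$ is exponentially small in $L$. Indeed, with $d\lambda^2=\nu$, the function $z$ lies below the supersolution
$$
Ce^{-\nu(t-t_0+L)}+2Ce^{-\lambda L}\sum_j\cosh\lambda(x_j-x_{0,j}).
$$

We also use compactly supported subsolutions. For $0<\sigma<c_v$ and $0<\theta<1$, let $\psi$ be the even solution of
$$
d\psi''-\sigma|\psi'|+\rho\psi(1-\psi)=0,\qquad\psi(0)=\theta,\quad\psi'(0)=0. \tag{6.1}
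$$
Since $\sigma^2<4d\rho$, it decreases to a first zero $l>0$. Restrict it to $[-l,l]$. For $0<\epsilon\le1$, the function $\epsilon\psi(r-X(t))$ is a subsolution of $v_t-d\Delta v=\rho v(1-v)$ whenever $|X'+d(N-1)/r|\le\sigma$ on its support.

**Lemma 6.2.** *Let $0<\sigma_0<\sigma_1<\sigma_2<c_v$. Suppose $v$ is positive and bounded and solves $v_t-d\Delta v=\rho v(1-v)$ for $r>\sigma_0t$ and large $t$. Then $|1-v|+|v_r|$ is exponentially small in $t$ on $\sigma_1t\le r\le\sigma_2t$.*

*Proof.* Choose $\sigma_2<\sigma_3<\sigma<c_v$. At a fixed large time, place $\epsilon\psi(r-R)$ below $v$, with $R$ large and $\epsilon$ small. It remains below $v$ when moved at any constant speed in $[\sigma_0,\sigma_3]$.

So, for large $t$, we have $v\ge\epsilon\theta$ on a cone strictly wider than the stated one. There $z=|1-v|$ satisfies $z_t-d\Delta z\le-\rho\epsilon\theta z$ weakly. Apply the decay estimate with $L$ a small multiple of $t$, and then interior gradient estimates. ∎

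Let $t_n\to\infty$. By (Reg), along a subsequence,
$$
(u,v)(t_n+t,\,h(t_n)+x)\to(\hat u,\hat v)(t,x),\qquad h(t_n+t)-h(t_n)\to\hat h(t)
$$
locally uniformly. This *front limit* solves the one-dimensional system for $x\in\mathbb R$, with $\hat u$ supported in $x\le\hat h(t)$.

**Lemma 6.3.** *If a front limit has $\hat v(0,\cdot)\equiv0$, then $\hat u\to1$ locally uniformly as $t\to\infty$, and $\liminf\hat h(t)/t\ge c_u$.*

*Proof.* We first show that $\hat u$ cannot vanish. Let $\omega=\frac12\sqrt{1-a}$, $\varphi(\xi)=\sin^2(\omega\xi)$, and
$$
\mathcal M(t)=\int_{-\pi/\omega}^0u(t,h(t)+\xi)\,\varphi(\xi)\,d\xi .
$$
In the moving frame, the drift is $\Gamma=h'+(N-1)/(h+\xi)$. We have $\Gamma_\xi\le0$ and $\varphi''-\Gamma\varphi'\ge-(2\omega^2+\Gamma^2/2)\varphi$. Integration by parts gives
$$
\mathcal M'\ge\int_{-\pi/\omega}^0\big(1-av-u-2\omega^2-\tfrac12\Gamma^2\big)u\varphi\,d\xi .
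$$
If $\mathcal M(t)$ is small, then by (Reg) and interpolation $u(t,\cdot)$ is small in $C^1$ on this window. So $h'(t)$ is small too. For large $t$, the bracket then exceeds $(1-a)/4$, and $\mathcal M'>0$. Hence $\liminf_{t\to\infty}\mathcal M>0$, and the strong maximum principle gives $\hat u>0$ for $x<\hat h(t)$.

By hypothesis, $\hat v\equiv0$ for $t\ge0$. Compare $\hat u$ from below with a one-dimensional scalar solution whose data are small, supported on $[-5,-1]$, and symmetric about $-3$. This solution spreads because $2>\pi/2$, and (K3) gives the claim. ∎

### 6.2 Two finite-time criteria

**Lemma 6.4 (the native species escapes).** *Let $c<c_v$. There are $q,L>0$ such that $\limsup h(t)/t<c_v$ whenever, for some $T\ge0$ and $R>h(T)$,*
$$
\sup_r u(T,r)<1+q/2,\qquad v(T,\cdot)>1-q/2\ \text{ on }[R,R+3L]. \tag{E}
$$

*Proof.* Apply Lemma 4.2 to $(W^1,g_1)$. Choose $c<\sigma'<\sigma<c_v$ and a constant $q\in(0,\bar q]$ with $c(1+Kq)<\sigma'$. Let $(W^+,g^+)$ be the upper barrier with this constant $q$ and with $g^+(T)=R+L$. Let $\psi$ solve (6.1) with $\theta=1-q/2$, and put $X(t)=R+2L+\sigma'(t-T)$.

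For large $L$, independently of $R$ and $T$, Lemma 4.2 applies and the following hold:

- $(g^+)'\le\sigma'$, and hence $g^+<X-l$;
- $W^+\ge(0,q/2)$ everywhere, and $W_i^+(T,\cdot)\ge1+q/2$ on $[0,R]$;
- $\psi(r-X(t))$ is a subsolution, and it lies below $v$ at time $T$.

By (E), $w(T,\cdot)\le W^+(T,\cdot)$ on $[0,X(T)]$. As long as $h<g^+$, we have $u=0$ on the support of $\psi(r-X)$, so $v\ge\psi(r-X)$ there. Consequently $w_2\le q/2\le W_2^+$ at $r=X(t)$. Lemma 2.1 in the region $r<X(t)$ shows that $h<g^+$ for all $t\ge T$. ∎

Now suppose $v_0\le C_0e^{-\lambda_vr}$, where $\lambda_v=\sqrt{\rho/d}$. Comparison with planar exponential supersolutions in every direction gives
$$
v(t,r)\le C_0e^{-\lambda_v(r-c_vt)}. \tag{6.2}
$$
If $c_v<c_u$, fix $c_v<\sigma'<\sigma<c_u$. For $\theta\in(0,1)$ and small $\eta_0\ge0$, let $\phi$ be the even solution of
$$
\phi''-\sigma|\phi'|+\phi(1-\eta_0-\phi)=0,\qquad\phi(0)=\theta,\quad\phi'(0)=0,
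$$
restricted to the interval $[-l,l]$ between its first zeros.

For $\eta_0=0$ and $\theta\uparrow1$, we have $l\to\infty$. The slope $|\phi'(l)|$ increases with $\theta$, because phase-plane orbits do not cross. By the uniqueness in (K3), $\phi(l+\cdot)\to Q_\sigma$ in $C^1_{\rm loc}((-\infty,0])$. Moreover $\mu|Q_\sigma'(0)|>c_u>\sigma$.

We can therefore fix $\theta$ near $1$, and then $\eta_0>0$ small, so that $\mu|\phi'(l)|>\sigma$ and $l>l_0:=2R^*/\sqrt{1-a}$.

**Lemma 6.5 (the invader overtakes).** *In this setting there is $L'>0$, depending on the data only through $C_0$, with the following property. Suppose that, for some $T\ge0$ and $R>c_vT+L'$,*
$$
u(T,\cdot)>\theta\ \text{ on }[R-l,R+l]. \tag{O}
$$
*Put $X(t)=R+\sigma'(t-T)$. Then for all $t\ge T$ we have $h>X+l$, and $u\ge\phi(r-X)$ for $|r-X|\le l$.*

*Proof.* For large $L'$, (6.2) gives $av\le\eta_0$ on $|r-X|\le l$. We also have $\sigma'+(N-1)/r\le\sigma$ there. So $\phi(r-X)$ is a subsolution of the equation for $u$. Its right endpoint satisfies the strict Stefan inequality $\sigma'<\mu|\phi'(l)|$. Scalar comparison proves the lemma. ∎

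### 6.3 Proof of (a)

By Lemma 6.1, $c<c_v$. We claim that $\limsup h/t<c_v$. If $c_u<c_v$, this follows from Lemma 6.1. So assume $c_v\le c_u$.

Choose $\sigma_0$ with $\liminf h/t<\sigma_0<c_v$, and put $H(t)=h(t)-\sigma_0t$. There is $t_n'>n$ with $H(t_n')<H(n)-n$. Let $t_n$ maximize $H$ on $[n,t_n']$. Since $H'\ge-\sigma_0$, we have $t_n'-t_n\to\infty$. A front limit along $t_n$ therefore satisfies $\hat h(t)\le\sigma_0t$ for all $t\ge0$.

Since $\sigma_0<c_u$, Lemma 6.3 shows that $\hat v(0,\cdot)\not\equiv0$. So $\hat v>0$ for $t>0$. By Lemma 6.2 in one dimension, $\hat v\to1$ on a cone ahead of $\hat h$. Thus (E) holds at time $t_n+T$, for a fixed large $T$ and large $n$. Lemma 6.4 proves the claim.

Now take any $\sigma\in(\limsup h/t,\,c_v)$ and set
$$
\check w=\big(w_1,\ \chi(r-\sigma t)\,w_2\big).
$$
For large $t$, its only nonzero defect is $\mathcal N_2$. This defect is supported in $-3\le r-\sigma t\le-2$ and bounded by $C(|1-v|+|v_r|)$. It is exponentially small by Lemma 6.2.

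Since $E=(1,1)$ and $\check w_2=0$ for large $r$, condition (S) holds. Local convergence to $E$ is part of (K1). So $(\check w,h)$ is an almost-solution, and §5 applies to it. Finally, $\check w=w$ for $r\le\sigma t-3$, and $\sigma$ can be arbitrarily close to $c_v$. ∎

### 6.4 Proof of (b)

By Lemma 6.1, $c_v<c_u$. Choose $t_n\to\infty$ with $h(t_n)-c_vt_n\to\infty$. By (6.2), a front limit along $t_n$ has $\hat v\equiv0$. By Lemma 6.3, (O) holds with $R=h(t_n)$ at time $t_n+T$, for a fixed large $T$ and large $n$. We may assume that $av\le(1+a)/2$ from that time on. Apply Lemma 6.5.

Let $|x_0|\ge R$. At the time when $X(t)=|x_0|$, we have $u\ge\phi(l_0)>0$ on the ball $B_{l_0}(x_0)$. This ball has principal eigenvalue $(1-a)/4$. So a fixed small multiple of its principal eigenfunction is a stationary subsolution that stays below $u$ from then on. Also $u\to1$ on $[0,R]$. Hence $u\ge\theta_1>0$ on $r\le X(t)$ for all large $t$.

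Fix $c_v<\sigma_1<\sigma_2<\sigma'$. Any limit of translates of $w$ centred in $\{r\le\sigma_2t\}$, with $t\to\infty$, is an entire solution lying between $(\theta_1,0)$ and $E$. By ODE comparison as in §5, it equals $E$. Thus $(u,v)\to(1,0)$ uniformly on $r\le\sigma_2t$. On that region, for large $t$,
$$
v_t-d\Delta v\le-\tfrac12\rho(b-1)v .
$$
The decay estimate makes $v$ exponentially small on $r\le\sigma_1t$, and (6.2) does the same on $r\ge\sigma_1t$.

So $(u,h)$ is an almost-solution of the scalar problem, with the exponentially small defect $-auv$. Section 5 applies. ∎

### 6.5 Proof of (c)

**The parameter range is nonempty.** Fix $a,b,d,\mu$ and write $c=c(\rho)$. The speed $c_u$ does not depend on $\rho$. Choose $\rho_0$ with $2\sqrt{d\rho_0}=c_u$.

By Lemma 6.1, $c(\rho_0)<c_u$. Take the upper barrier of Lemma 4.2 for $\rho_0$, with a constant $q$ so small that $(1+Kq)c(\rho_0)<c_u$. It satisfies $\mathcal N_2\ge\beta q$, so it remains a supersolution for $\rho$ near $\rho_0$. If its initial radius is large, it lies above a spreading solution with $u_0\le1$ and $v_0\equiv1$. For $\rho$ slightly below $\rho_0$, Theorem 1 then gives
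$$
c(\rho)\le(1+Kq)c(\rho_0)<2\sqrt{d\rho}<c_u .
$$

**All three speeds occur.** Let $c<c_v<c_u$. Fix $h_0\ge R^*/\sqrt{1-a}$ and $u_0\le1$. Choose a compactly supported $\bar v_0$ such that (E) holds at $T=0$. Consider the data $v_0=\alpha\bar v_0$ for $0<\alpha\le1$. All these solutions spread, and they satisfy (6.2) with a common $C_0$.

By §6.3 and Lemma 6.4, the speed is $c$ exactly when (E) holds at some time. By §6.4 and Lemma 6.5, the speed is $c_u$ exactly when (O) holds at some time. By continuous dependence, these conditions define two disjoint open subsets of $(0,1]$.

The first set contains $\alpha=1$. The scalar solution, which corresponds to $\alpha=0$, satisfies (O) at a large time, by Theorem 1 and $c_u>c_v$. So the second set contains all small $\alpha>0$.

Since $(0,1]$ is connected, some $\alpha$ belongs to neither set. By (a) and (b), the corresponding solution satisfies $h(t)/t\to c_v$. ∎

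## References

1. D. G. Aronson, H. F. Weinberger, Multidimensional nonlinear diffusion arising in population genetics, *Adv. Math.* 30 (1978).
2. G. Bunting, Y. Du, K. Krakowski, Spreading speed revisited: analysis of a free boundary model, *Netw. Heterog. Media* 7 (2012).
3. X. Chen, Existence, uniqueness, and asymptotic stability of traveling waves in nonlocal evolution equations, *Adv. Differential Equations* 2 (1997).
4. P. de Mottoni, M. Schatzman, Geometrical evolution of developed interfaces, *Trans. Amer. Math. Soc.* 347 (1995).
5. Y. Du, Z. Guo, Spreading-vanishing dichotomy in a diffusive logistic model with a free boundary, II, *J. Differential Equations* 250 (2011).
6. Y. Du, Z. Lin, Spreading-vanishing dichotomy in the diffusive logistic model with a free boundary, *SIAM J. Math. Anal.* 42 (2010).
7. Y. Du, Z. Lin, The diffusive competition model with a free boundary: invasion of a superior or inferior competitor, *Discrete Contin. Dyn. Syst. Ser. B* 19 (2014); arXiv:1303.0454.
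8. Y. Du, H. Matsuzawa, M. Zhou, Spreading speed and profile for nonlinear Stefan problems in high space dimensions, *J. Math. Pures Appl.* 103 (2015).
9. Y. Du, M. Wang, M. Zhou, Semi-wave and spreading speed for the diffusive competition model with a free boundary, *J. Math. Pures Appl.* 107 (2017); arXiv:1505.07689.
10. Y. Du, C.-H. Wu, Classification of the spreading behaviors of a two-species diffusion-competition system with free boundaries, *Calc. Var. Partial Differential Equations* 61 (2022).
11. P. C. Fife, J. B. McLeod, The approach of solutions of nonlinear diffusion equations to travelling front solutions, *Arch. Rational Mech. Anal.* 65 (1977).
12. G. M. Lieberman, *Second Order Parabolic Differential Equations*, World Scientific, 1996.
13. J.-M. Roquejoffre, V. Roussier-Michon, Sharp large time behaviour in $N$-dimensional reaction-diffusion equations of bistable type, arXiv:2101.07333.
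14. Z. Wang, H. Nie, Y. Du, Asymptotic spreading speed for the weak competition system with a free boundary, *Discrete Contin. Dyn. Syst.* 39 (2019); arXiv:1710.05485.
15. Z. Wang, Q. Qin, J. Wu, Spreading speed and profile for the Lotka–Volterra competition model with two free boundaries, *J. Dynam. Differential Equations* 36 (2024).
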